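# Exact Gutenberg–Richter Exponent of an Asymmetric Earthquake Automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gutenberg–Richter law for the asymmetric, dissipative earthquake automaton under arbitrarily weak lognormal fluctuations of the load, in a range of parameters where slips are amplified in one direction only. For a fixed relaxation function the exponent is exactly $b=1$ beyond an explicit critical asymmetry. If the slope of the relaxation function also fluctuates, $b$ is an explicit continuous function of the asymmetry, which decreases to $1$ and then stays there.

## I

Cellular automata (CA) derived from the Burridge–Knopoff spring-block model [1] are the usual testing ground for self-organized criticality in seismology. The automata of Bak and Tang [2], Nakanishi [3], and Olami, Feder and Christensen (OFC) [4] all give histograms resembling the Gutenberg–Richter law. Akishin, Altaisky, Antoniou, Budnik and Ivanov [5] made the sharing of stress asymmetric. In simulations of 35 blocks they found that the asymmetry parameter $\gamma$ changes the slope of the histogram and the amplitude of the events.

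Such histograms do not establish a power law. In the one-dimensional OFC model the apparent law disappears in long chains [6], and the random-neighbor version is not critical when it is dissipative [7]. Dissipation-dependent exponents have been explained by a simplified directed model [8] and, recently, by averaging over a measured distribution of cutoffs [9]. For velocity-weakening chains there are scaling arguments for $b\approx1$ [10], and numerical evidence that the power law comes from the nearly linear part of the relaxation function [11]. We know of no proof of the law for any of these dissipative nearest-neighbor automata.

Does the asymmetric CA have a true exponent $b$, and how does it depend on $\gamma$? In this paper we answer both questions for a weakly fluctuating load. We also show that the fluctuations cannot be omitted from the result.

## II

The automaton consists of $N$ forces $f_i$, with arbitrary initial values not above the threshold $1$. Put

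$$p=(1-\gamma)\alpha,\qquad q=\gamma\alpha,\qquad 0<\alpha<1,\quad 0\le\gamma\le\tfrac12 .$$

One time step follows the rules of [5].

1. All forces are increased by the same tectonic increment $k_pv\Delta t$.
2. A block with $f_i>1$ slips to $\phi(f_i-1)$. The fraction $p$ of its stress drop goes to block $i+1$ and the fraction $q$ to block $i-1$. Stress sent beyond either end is lost.
3. The step ends when no force exceeds $1$. The event size $M$ is the sum of all the drops.

The order of slips is not specified in [5]. We use repeated sweeps $i=1,\dots,N$. Parallel updating is treated in Sec. V.

We measure stress, including $M$, in units of the minimal drop $d=1-\phi(0)$, and write $y_i=(f_i-1)/d$. Two ingredients remain to be specified.

- **Relaxation.** A block with $y_i=x>0$ has the drop
$$\Delta_i(x)=1+x+H(\sigma_ix),\qquad \frac{u}{1+\beta u}\le H(u)\le u, \tag{1}$$
where $H$ is concave and nondecreasing and $\beta\ge0$. A linear $\phi$ has $\beta=0$. Nakanishi's function $\phi(X)=(2-d)/[1+\sigma X/(2-d)]-1$ has $H(u)=u/(1+\beta u)$ with $\beta=d/(2-d)$. The Bak–Tang rule has $\sigma=0$.

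  The slope $\sigma_i\ge0$ may be a constant, as in [3,5]. More generally, it is drawn independently for each block and each step from a bounded distribution whose support has endpoints $\sigma_\pm$. We write $\xi_i=1+\sigma_i$ and $\xi_\pm=1+\sigma_\pm$.

- **Load.** The increment is $A=k_pv\Delta t/d=ae^{\tau Z}$, where $Z$ is a standard normal number drawn independently at each step. Here $a>0$, and $\tau>0$ may be arbitrarily small. All moments of $A$ are finite, so the input contains no power law.

We assume
$$q\xi_+<1,\qquad \xi_-\ge\alpha\xi_+ . \tag{2}$$
The first condition says that slips are not amplified in the weakly coupled direction. It holds for every $\gamma\le1/2$ if $\alpha\xi_+<2$. The second is automatic for a constant slope.

Let $\underline\nu(S)$ and $\overline\nu(S)$ be the lower and upper limits, as $T\to\infty$, of the fraction of the first $T$ steps with $M>S$. When $p\xi_+>1$, define $b$ by
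$$b=1\ \text{ if } p\langle\xi\rangle\ge1;\qquad\quad \langle(p\xi)^b\rangle=1,\ b>1\ \text{ if } p\langle\xi\rangle<1 . \tag{3}$$
In the second case the root exists and is unique, because $\langle\xi^s\rangle^{1/s}$ increases strictly from $\langle\xi\rangle$ to $\xi_+$ as $s$ goes from $1$ to $\infty$.

**Theorem 1.** *Assume (2). For every initial state the following bounds hold with probability one.*

*(a) If $p\xi_+>1$, there is $w>0$ such that, for every $\eta>0$,*
$$c\,S^{-b-\eta}\le\underline\nu(S)\le\overline\nu(S)\le C\,N^{2b}S^{-b}\qquad\text{for } 1\le S<\min\{e^{w(N-1)},\,1/\beta\}. \tag{4}$$
*For a constant slope, $b=1$ and $w=\ln(p\xi)$.*

*(b) In all cases,*
$$\overline\nu(S)\le{\rm Prob}\{\,CN^2(1+A)\max(1,p\xi_+)^N>S\,\}. \tag{5}$$

*The positive constants $w,c,C$ do not depend on $N$, $S$, $H$, $\beta$ or the initial state. Only $c$ depends on $\eta$.*

If $S\to\infty$ within the range (4) and $\lg N=o(\lg S)$, we obtain the Gutenberg–Richter law
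$$\lg\nu(S)=-(b+o(1))\lg S .$$
For a linear $\phi$ the range contains of order $N$ decades, while the prefactor affects only of order $\lg N$ of them. For Nakanishi's function the corresponding limit is $d\to0$, for instance with $N$ proportional to $\lg(1/d)$. By (4) at $S=1$, counting only the steps in which something slips changes just the constants.

For a constant slope the theorem gives, within (2), a sharp transition at
$$\gamma_c=1-\frac1{\alpha(1+\sigma)} .$$
For $\gamma\ge\gamma_c$ the distribution beyond $S\sim N^2$ decays faster than every power. For $\gamma<\gamma_c$ the exponent is $1$ without any tuning. With a linear $\phi$, (4) and (5) place the cutoff at the magnitude $(1+o(1))N\lg[(1-\gamma)\alpha(1+\sigma)]$. This is an exact form of the growth of amplitudes with asymmetry reported in [5].

For a fluctuating slope, $\gamma$ controls the exponent itself. Take $\alpha=2/3$ and let $\sigma$ be $1$ or $2$ with equal probabilities. Then (2) holds for every $\gamma<1/2$. We have $b=1$ for $\gamma\le2/5$, while for $2/5<\gamma<1/2$
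$$\gamma=1-\frac32\left(\frac{2}{2^b+3^b}\right)^{1/b}.$$
Every value $b\ge1$ is thus obtained by changing the asymmetry alone.

The second equation in (3) is Kesten's equation for random linear recursions [12]. His result does not apply directly, because each event leaves stress deficits that can stop later events. We shall bound these deficits by an envelope and then count the events that stay above it. The choice of envelope borrows the first-moment selection of front velocities known from branching random walks [13].

## III

We begin with the upper bounds. Let $\Delta_+$ be the function (1) with slope $\sigma_+$. It is concave and increasing, with Lipschitz constant at most $\xi_+$. Moreover,
$$\alpha\Delta_+(x)\le\Delta_j(x)\le\Delta_+(x),\qquad \xi_jx\,e^{-\beta\sigma_+x}\le\Delta_j(x)\le1+\xi_jx . \tag{6}$$
The first inequality is trivial if $\sigma_+=0$. Otherwise concavity gives $\Delta_+-\Delta_j\le(1-\sigma_j/\sigma_+)H(\sigma_+x)$, and $H(u)\le u$ gives $H(\sigma_+x)\le(\sigma_+/\xi_+)\Delta_+$. Hence $\Delta_+-\Delta_j\le(1-\xi_j/\xi_+)\Delta_+\le(1-\alpha)\Delta_+$. The third inequality follows from $\Delta_j(x)\ge\xi_jx/(1+\beta\sigma_+x)$. The other two are immediate.

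**Lemma 1.** *For a given step put*
$$Y=\max\Big\{A,\frac q{1-q\xi_+}\Big\},\qquad D_0=0,\qquad D_j=1+\xi_j(Y+pD_{j-1}).$$
*Every drop of block $j$ in this step is at most $D_j$. The step terminates, and*
$$M\le\frac2{1-\alpha}\sum_{j=1}^ND_j . \tag{7}$$

*Proof.* We show that all $y_j\le Y$ at the beginning of each sweep. This holds for the first sweep. Suppose it holds for some sweep. Let $x_j$ be the value of $y_j$ when block $j$ is visited, and $\delta_j$ its drop, with $\delta_j=0$ if it does not slip. Then $x_j\le Y+p\delta_{j-1}$, so $\delta_j\le D_j$ by induction on $j$.

Put $F(x)=Y+p\Delta_+(x)$ and $J=\{x\ge0:\ x\le F(x)\}$. By concavity $J$ is an interval, and it contains $[0,Y]$. By monotonicity $F(J)\subset J$. A slipping block has $x_j\le F(x_{j-1})$ if block $j-1$ slipped, and $x_j\le Y$ otherwise. Therefore $x_j\in J$ for every slipping block.

After its visit, block $j$ receives only $q\delta_{j+1}$ during the sweep. If it did not slip, then $x_{j+1}\le Y$, and it ends the sweep with $y_j\le q(1+\xi_+Y)\le Y$. If it slipped, put $x=x_j$ and $x'=F(x)\ge x$. Then
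$$\delta_{j+1}\le\Delta_+(x')\le\Delta_+(x)+\xi_+(x'-x).$$
By (2) and (6), the block ends the sweep with
$$y_j\le x-\alpha\Delta_+(x)+q\Delta_+(x)+(x'-x)=x'-p\Delta_+(x)=Y .$$
This completes the induction over sweeps.

At any moment of the step, a block that has already slipped has $y_j\ge-D_j$, whereas just after loading it had $y_j\le A\le D_j$. Together these blocks have lost at least the fraction $1-\alpha$ of all drops made so far. The sum of these drops therefore obeys (7). Each drop is at least $1$, so their number is finite. ∎

The numbers $D_j$ depend only on the random numbers of the current step. Solving the recursion, we find a constant $K\ge1$ with
$$D_j\le K(1+A)\sum_{i=1}^j\ \prod_{l=i+1}^jp\xi_l .$$
Together with (7) and the law of large numbers, this proves (5).

Define
$$\psi(s)=\ln\langle(p\xi)^s\rangle,\qquad \psi_+=\max(\psi,0),\qquad K_1=K(1+a).$$
Minkowski's inequality and $\langle A^s\rangle=a^se^{\tau^2s^2/2}$ give
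$$\langle D_j^s\rangle\le(K_1j)^s\exp\{\tau^2s^2/2+j\psi_+(s)\},\qquad s\ge1. \tag{8}$$
If $b>1$, then $\psi(b)=0$, and the $b$-th moment of the right side of (7) is at most $CN^{2b}$. Markov's inequality gives the upper bound in (4).

If $b=1$, we use a moment balance of the kind employed in [10]. Summing the changes of total stress over $T$ steps gives
$$(1-\alpha)\sum_{t\le T}M_t\le N\sum_{t\le T}A_t-\sum_jy_j(T).$$
Here $-y_j(T)\le\max\{-y_j(0),\max_{t\le T}D_j(t)\}$. This is $o(T)$ almost surely, since for fixed $j$ the $D_j(t)$ are independent, identically distributed and integrable. Hence
$$\overline\nu(S)\le\frac{N\langle A\rangle}{(1-\alpha)S}, \tag{9}$$
which completes the upper bounds.

## IV

We now turn to the lower bound. Let $I_t$ be an indicator determined by the state at the beginning of step $t$, and let $V_t$ be a fixed bounded function of the random numbers drawn in that step. The strong law for bounded martingale differences gives
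$$\frac1T\sum_{t\le T}I_t\,(V_t-\langle V\rangle)\to0\quad\text{almost surely}. \tag{10}$$

Fix $s>1$, put $c_0=\langle\min(A,1)\rangle$, and define the envelope
$$\Gamma_j=2\Big[\frac{4j^2}{c_0}(K_1j)^s\exp\{\tau^2s^2/2+j\psi_+(s)\}\Big]^{1/(s-1)}\ \ge2 . \tag{11}$$
Call a step *good* if it begins with $y_j\ge-\Gamma_j$ for all $j$.

**Lemma 2.** *Almost surely the lower frequency of good steps is at least $1/2$.*

*Proof.* Fix $j$ and let $W=\max(0,-y_j-\Gamma_j/2)$. Let $I_t$ indicate that step $t$ begins with $y_j<-\Gamma_j$. Loading decreases $W$ by at least $I_t\min(A_t,1)$. If block $j$ does not slip, relaxation cannot increase $W$. If it slips, the step ends with $y_j\ge-D_j$. In both cases
$$W_t\le W_{t-1}-I_t\min(A_t,1)+D_j(t)\,\mathbf 1\{D_j(t)>\Gamma_j/2\}.$$
Sum over $t$ and use $W_T\ge0$, (10) and (8). The upper frequency of $I_t=1$ is at most
$$c_0^{-1}\langle D_j^s\rangle(\Gamma_j/2)^{1-s}\le\frac1{4j^2}.$$
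The sum of these bounds over $j$ is less than $1/2$. ∎

Put $P_1=1$ and $P_j=\prod_{i<j}p\xi_i$.

**Lemma 3.** *Let $n\le N$ and $S\le1/\beta$. Then $\underline\nu(S)\ge\frac12{\rm Prob}(E)$, where $E$ is the event*
$$P_n>S,\qquad A\ge e^{\sigma_+}\Big(1+\sum_{j\le n}\frac{\Gamma_j}{P_j}\Big). \tag{12}$$

*Proof.* By Lemma 2 and (10), it suffices to show that $M>S$ in a good step satisfying (12). Suppose that $M\le S$, and follow the first sweep. We have $x_1\ge A-\Gamma_1$. Whenever block $j<n$ slips, (6) gives
$$x_{j+1}\ge p\xi_jx_je^{-\beta\sigma_+x_j}-\Gamma_{j+1}. \tag{13}$$
If $j\le n$ and blocks $1,\dots,j-1$ have slipped, iteration yields
$$\frac{x_j}{P_j}\ge A\exp\Big(-\beta\sigma_+\sum_{i<j}x_i\Big)-\sum_{i\le j}\frac{\Gamma_i}{P_i}.$$
Since $\sum_{i<j}x_i\le M\le1/\beta$, the right side is at least $1$. Thus block $j$ also slips. By induction $M\ge x_n\ge P_n>S$, a contradiction. ∎

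The event $E$ does not involve the history of the automaton. It remains to choose $s$ and $n$ and estimate its probability.

**Lemma 4.** *Suppose that $s>1$ and $\mu=\psi'(s)>\psi_+(s)/(s-1)$. Put $\theta(s)=s-\psi(s)/\mu$. Then for every $\eta>0$*
$$\underline\nu(S)\ge c\,S^{-\theta(s)-\eta}\qquad\text{for } 1\le S<\min\{e^{\mu(N-1)},1/\beta\}.$$

*Proof.* The hypothesis implies that $\xi$ is not constant. By (11) it also implies that
$$A_0=e^{\sigma_+}\Big(1+\sum_{j\ge1}\Gamma_je^{-\mu(j-1)}\Big)<\infty .$$
Take $k=\lfloor\mu^{-1}\ln S\rfloor+1$ and $n=k+1\le N$. The event $E$ occurs if $A\ge A_0$ and $P_j\ge e^{\mu(j-1)}$ for all $j\le n$. The first condition is independent of the second and has a fixed positive probability.

For the second we use the classical cyclic-shift argument [14]. If $k$ numbers have a nonnegative sum, the cyclic shift starting just after a minimal partial sum has all its partial sums nonnegative. Applied to the numbers $\ln(p\xi_i)-\mu$, this shows that the second condition has probability at least $k^{-1}{\rm Prob}\{\ln P_n\ge\mu k\}$.

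Reweight the law of each $\xi_i$ by $(p\xi_i)^se^{-\psi(s)}$. Then $\ln(p\xi_i)$ has mean $\mu$ and positive variance. By the central limit theorem, the reweighted probability of $0\le\ln P_n-\mu k\le\sqrt k$ has a positive limit. Undoing the reweighting gives
$${\rm Prob}\{\ln P_n\ge\mu k\}\ge c\,\exp\{-k\mu\,\theta(s)-s\sqrt k\}.$$
Small $k$ are covered by decreasing $c$, since the left side is always positive. As $k\mu\le\ln S+\mu$, Lemma 3 gives the assertion. ∎

*Proof of the lower bound in (4).* Put $\ell=\ln(p\xi_+)>0$ and $Q(s)=(s-1)\psi'(s)-\psi(s)$. There are three cases.

1. *$p\langle\xi\rangle<1$.* Here $\psi(b)=0$ and $\psi'(b)>0$. Lemma 4 applies with $s=b$, and $\theta(b)=b$. Take $w=\psi'(b)$.

2. *$p\langle\xi\rangle\ge1$, and $Q(s)>0$ for some $s>1$.* A constant slope has $Q=-\ell$, so here $\xi$ is not constant and $\psi''>0$. Since $Q(1)\le0$ and $Q'=(s-1)\psi''$, the function $Q$ has a unique zero $s_0\ge1$. Strict convexity, $\psi(0)=0$ and $\psi(1)\ge0$ give $w=\psi'(s_0)>0$ and $\psi(s)>0$ for $s>1$. Lemma 4 therefore applies to every $s>s_0$, with $\mu\ge w$, and
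$$\theta(s)=1+\frac{Q(s)}{\psi'(s)}\longrightarrow1\qquad(s\downarrow s_0).$$
Choosing $s$ close to $s_0$ proves the bound.

3. *$p\langle\xi\rangle\ge1$, and $Q(s)\le0$ for all $s>1$.* This case includes every constant slope. The slopes alone cannot carry an event above the envelope, and the fluctuation of the load must do so.

   The ratio $\psi(s)/(s-1)$ has derivative $Q(s)/(s-1)^2\le0$ and limit $\ell$. Thus $\psi(s)-s\ell\ge-\ell$. As $s\to\infty$ the left side tends to $\ln\rho$, where $\rho={\rm Prob}\{\xi=\xi_+\}$. Hence $\rho\ge e^{-\ell}$, and
$$B=\ell+\ln\rho+\eta\ell/2>0 .$$
For all large $s$ we have $0<\psi(s)\le(s-1)\ell+B$.

   Take $w=\ell$ and $n=\lfloor\ell^{-1}\ln S\rfloor+2\le N$. For large $n$ choose $s=\sqrt{2Bn}/\tau$. Then (11) gives, uniformly in $j\le n$,
$$\ln\Gamma_j\le j\ell+\frac{2Bn}{s-1}+O(\ln n)=j\ell+\tau\sqrt{2Bn}+O(\ln n).$$
Consequently $E$ occurs if $\xi_1=\dots=\xi_{n-1}=\xi_+$ and $Z\ge\sqrt{2Bn}+C'\ln n$, for a suitable constant $C'$. By the Gaussian tail estimate,
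$${\rm Prob}(E)\ge\rho^{\,n}\exp\{-Bn-O(\sqrt n\ln n)\}=\exp\{-(1+\eta/2)\ell n-O(\sqrt n\ln n)\}.$$
This is at least $cS^{-1-\eta}$. For the finitely many remaining $n$, take $s=2$, for which ${\rm Prob}(E)$ is bounded below by a positive constant. Lemma 3 completes the proof of Theorem 1. ∎

## V

The value $b=1$ is not a product of the direction of the sweeps. It also appears with parallel updating, and a single noisy block is enough.

**Theorem 2.** *Let $H(u)=u$, let the slope be constant, and let $q\xi<1<p\xi$. Suppose that block 1 receives the increment $A$, every other block receives the constant increment $a$, and all over-threshold blocks are relaxed simultaneously. Then (4) holds with $b=1$, $w=\ln(p\xi)$ and $\beta=0$.*

*Proof.* Put $\Lambda=p\xi$ and $z_j=y_j+1/\xi$, so that a slip has the drop $\xi z_j$. From $(1-q\xi)(p\xi-1)>0$ we get $1+pq\xi^2<\xi$. During a step we maintain numbers $R_1,\dots,R_{N+1}\ge0$ such that
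$$z_j\le R_j-q\xi R_{j+1},\qquad j=1,\dots,N. \tag{14}$$
Just after loading, take all $R_j=(A+a+1)/(1-q\xi)$.

For each slipping block $j$, lower $R_j$ by $z_j$ and raise $R_{j+1}$ by $\Lambda z_j$. The numbers remain nonnegative, since $0<z_j\le R_j$. At the sites $j\pm1$ the two sides of (14) change equally. At the site $j$ the left side decreases by $\xi z_j$, and the right side by the smaller amount $(1+pq\xi^2)z_j$. The changes due to simultaneous slips add, so (14) is preserved.

The sum $\sum_{i\le j}\Lambda^{j-i}R_i$ never increases. Every drop of block $j$, and also its load increment, is therefore at most $D_j=K(1+A)j\Lambda^j$ for a suitable $K\ge1$. With these $D_j$, termination and the bounds (7) and (8) follow as before. So does (9), with $\langle A\rangle+a$ in place of $\langle A\rangle$, and so does Lemma 2, with $\min(c_0,a)$ in place of $c_0$.

For Lemma 3, let $x_j$ be the value of $y_j$ just before the $j$-th parallel update. The influence of $A$ travels at most one block per update. The drops of block $j$ in the first $j-1$ updates are thus the same as for $A=a$, and each is at most $K_1j\Lambda^j\le\Gamma_j$. In a good step it follows that $x_j\ge\Lambda x_{j-1}-\Gamma_j$ whenever $x_{j-1}>0$. This is (13). Lemma 3 and case 3 of Sec. IV now apply unchanged. ∎

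Without noise, the lower bound in Theorem 1 is false in general. Take $\gamma=0$, $H(u)=u$, a constant slope with $1/\alpha<\xi<2$, and $A\equiv a>1$. Put
$$\delta_j=a(1+\alpha+\dots+\alpha^{j-1}),\qquad y_j=\frac{\delta_j-1}{\xi}-\delta_j .$$
In one step, block $j$ slips once with the drop $\delta_j$, and the state is reproduced. Near this state the step is an affine map whose matrix is triangular with diagonal entries $-\sigma$. Since $\sigma<1$, the state attracts an open set of initial conditions. Its events have $M\le Na/(1-\alpha)$, although $p\xi>1$. Any $\tau>0$ replaces this behavior by a Gutenberg–Richter law over of order $N$ decades. In this respect the law resembles the noise-sustained structures of convectively unstable media [15].

The theorems are asymptotic. Their constants deteriorate as $\tau\to0$, and they do not predict the slopes measured on 35 blocks in [5]. The regime $q\xi_+\ge1$, in which slips can grow in both directions, remains open. Within (2), the asymmetry determines whether there is a power law and what its exponent is, and it cannot bring that exponent below $b=1$.
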